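\documentclass[10pt,aps,onecolumn,nofootinbib,notitlepage]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{times}
\usepackage{hyperref}
\newcommand{\QF}{\Pi_{\mathrm{QF}}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Quantifying the inadequacy of passive detector models for quantum arrival times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Das and Struyve found that three exponential arrival-time distributions damp the peaks produced by a Gaussian wave train. It is shown here that every detector model fails on such trains if it responds locally to the undisturbed wave function and has finitely many internal states. The size of the failure is also determined. For exponential distributions with an arbitrary local intensity function, which may be nonlinear and explicitly time dependent, the least worst-case total variation distance from the quantum flux distribution is exactly $0.282\ldots$. With $n$ internal states it is of order $1/\sqrt n$ if the states are classical, and of order $1/(n\ln n)$ if they are quantum levels. Both orders are attained.
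\end{abstract}

\maketitle

\section{Introduction}

When does a waiting detector register a quantum particle? Many inequivalent answers have been proposed \cite{ML}, and few experiments bear on the choice between them. It is therefore useful to try each proposal on states for which the answer is not in dispute.

Some proposals make no reference to the apparatus. Among them are Kijowski's distribution \cite{Kij} and the quantum flux distribution \cite{DDGZ}. For a detector at $x=0$, and in units with $\hbar=m=1$, the latter is
\begin{equation}
\QF(\tau)=\mathrm{Im}\big[\psi^*(0,\tau)\,\partial_x\psi(0,\tau)\big].
\end{equation}
Other proposals start from a model of the detector. Those of W\l{}odarz \cite{W}, Marchewka and Schuss \cite{MS}, and Jurman and Nikoli\'c \cite{JN} lead to the exponential form
\begin{equation}\label{expo}
\Pi(\tau)=\lambda(\tau)\exp\Big(-\int_0^\tau\! dt\,\lambda(t)\Big),
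\end{equation}
familiar from semiclassical photodetection \cite{Mandel}, with an intensity function $\lambda$ computed from the wave function.

Das and Struyve \cite{DS} applied these three proposals to a train of $N$ identical, well separated Gaussian packets. Each packet should contribute probability $1/N$, as it does in $\QF$. They found exponentially damped peaks instead. They suggested that the cause is the independence assumption behind \eqref{expo}, and that the particular $\lambda$ matters little. Juri\'c and Nikoli\'c \cite{JN2} replied that the damping disappears when the intensity is divided by the total probability remaining in front of the detector. More recently, Marchewka \cite{Mar} recast the Marchewka--Schuss current as a positive operator-valued measure (POVM), without the exponential factor. The exponential version is known not to be given by a POVM, but it is still among the models put forward for experimental comparison \cite{RC}.

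Two questions remain. Can some other \emph{local} intensity function pass the test? And if independence is the cause, is it enough to give the detector a memory? We answer both for \emph{passive} detectors: systems with $n$ internal states whose dynamics depends on the undisturbed wave function near $x=0$. The case $n=1$ is \eqref{expo}. No such detector passes the test, and the least possible worst-case error is given in Table~\ref{tab}.

\begin{table}[h]
\renewcommand{\arraystretch}{1.4}
\caption{Least worst-case distance from $\QF$, over Gaussian wave trains, of a local passive detector. $C$ is an absolute constant.}
\label{tab}
\centering
\begin{tabular}{l@{\qquad}c@{\qquad}c}
\hline\hline
Memory & Lower bound & Upper bound\\
\hline
None, Eq.~\eqref{expo} & $0.282\ldots$ & $0.282\ldots$\\
$n$ classical states & $1/(400\sqrt n)$ & $1/\sqrt{2\pi n}$\\
$n$ quantum levels & $1/[30\,n\ln(n+1)]$ & $C/[n\ln(n+1)]$\\
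\hline\hline
\end{tabular}
\end{table}

The proof identifies this error with the distance between the uniform distribution and the waiting-time distributions of autonomous $n$-state systems. The closest earlier results on such systems concern the variance. The ratio of variance to squared mean is at least $1/n$ for a Markov chain \cite{AS}, and the corresponding scale for quantum clocks is $1/n^2$ \cite{Woods,YR}. These bounds do not settle our problem, because the ratio equals $1/3$ for the uniform distribution. It is known from fitting practice that this distribution requires many classical states \cite{KKR}, and Elliott \cite{Ell} constructed approximate quantum models of waiting times from exponential sums. We are not aware of an earlier determination of either rate in Table~\ref{tab}.

Section~\ref{trains} introduces the wave trains. Section~\ref{passive} defines passive detectors, states the results, and settles the exponential distributions. Classical and quantum memories are treated in Secs.~\ref{classical} and \ref{quantum}, and Sec.~\ref{disc} discusses the assumptions.

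\section{Gaussian wave trains}\label{trains}

A free Gaussian packet of width $\sigma$ and velocity $v>0$ is
\begin{equation}\label{gauss}
\phi(x,t)=\frac{1}{\sqrt{\sigma_t\sqrt\pi}}\exp\Big[-\frac{(x-vt)^2}{2\sigma\sigma_t}+ivx-\frac{iv^2t}{2}\Big],\qquad \sigma_t=\sigma+\frac{it}{\sigma}.
\end{equation}
Put $\phi_k(x,t)=\phi(x+kL,t)$. The center of $\phi_k$ reaches the detector at time $k\tau_0$, where $\tau_0=L/v$. For a set $\cK\subset\{1,\dots,M\}$ with $N$ elements, the \emph{train} $\psi_\cK$ is the normalized multiple of $\sum_{k\in\cK}\phi_k$. The train of Ref.~\cite{DS} has $\cK=\{1,\dots,N\}$.

We fix $v$, $M$ and a unit of length, take $L=\sigma^{3/2}$, and let $\sigma\to\infty$. Then $\sigma\ll L$ and $M\tau_0\ll\sigma^2$, so the packets neither overlap nor spread before they arrive. Throughout, $c$ and $C$ denote positive constants whose values may change.

Divide time into the slots $I_0=[0,\tau_0/2)$ and $I_k=[(k-\frac12)\tau_0,(k+\frac12)\tau_0)$. To measure a wave function near the detector, fix $R>0$ and an integer $r\ge1$, and set
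\begin{equation}
\|\psi\|_t=\max_{0\le j\le r}\ \sup\big\{|\partial_x^j\psi(x,s)|:\ |x|\le R,\ t-R\le s\le t\big\}.
\end{equation}
Equation \eqref{gauss} gives
\[
|\phi|^2=\frac{e^{-(x-vt)^2/|\sigma_t|^2}}{\sqrt\pi\,|\sigma_t|},\qquad \partial_x\phi=\frac{iv\sigma^2-x}{\sigma^2+it}\,\phi .
\]
For $0\le t\le\sigma^2$ we have $|\sigma_t|^2\le2\sigma^2$, while $L^2/\sigma^2=\sigma$. In this range, therefore, $\|\phi_k\|_t=O(\sigma^{-1/2})$, and $\|\phi_k\|_t=O(e^{-c\sigma})$ for $t\notin I_k$. The overlaps of different packets are also $O(e^{-c\sigma})$. Hence, for $t\in I_k$ and $0\le k\le M$,
\begin{equation}\label{slot}
\big\|\psi_\cK-N^{-1/2}\phi_k\big\|_t=O(e^{-c\sigma})\ \text{ if }k\in\cK,\qquad
\|\psi_\cK\|_t=O(e^{-c\sigma})\ \text{ if }k\notin\cK .
\end{equation}

The flux of $\phi_k$ alone is the positive function $|\phi_k(0,\tau)|^2(v\sigma^4+kL\tau)/(\sigma^4+\tau^2)$, whose integral over $I_k$ tends to $1$. For $\tau>\sigma^2$, every product $|\phi_k\,\partial_x\phi_l|$ at $x=0$ is at most $C\tau^{-2}e^{-c\sigma^2}$. Together with the preceding bounds, this gives for the train
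\begin{equation}\label{flux}
\int_{I_k}\!d\tau\,\QF\to\begin{cases}1/N,&k\in\cK,\\0,&k\notin\cK,\end{cases}
\qquad\quad \int_0^\infty\! d\tau\,|\QF|\to1 .
\end{equation}
This is the expected behavior. We measure the departure of a proposed distribution $\Pi$ from it by
\begin{equation}
D=\int_0^\infty\! d\tau\,\big(\QF(\tau)-\Pi(\tau)\big)_+,
\end{equation}
where $y_+=\max(y,0)$. When $\QF$ is a probability density, $D$ is the total variation distance, with non-detection counted as an outcome.

\section{Passive distributions}\label{passive}

A \emph{passive detector of size $n$} starts in a normalized internal state $\rho(0)$ that does not depend on $\psi$. Its unnormalized state in the absence of a click, and its arrival-time distribution, are given by
\begin{equation}\label{model}
\dot\rho(t)=\cL_\psi(t)\,\rho(t),\qquad \Pi(\tau)=-\frac{d}{d\tau}\tr\rho(\tau),
\end{equation}
with $\cL_\psi(t)$ locally integrable in $t$. We consider two kinds of memory.

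For a \emph{classical} memory, $\rho$ is a nonnegative vector in $\mathbb R^n$, $\tr\rho$ is the sum of its entries, and an \emph{operation} is a substochastic matrix. For a \emph{quantum} memory, $\rho$ is a positive $n\times n$ matrix, and an operation is a completely positive map that does not increase the trace. In both cases $\cL_\psi(t)$ must be a \emph{generator}, meaning that $e^{u\cL_\psi(t)}$ is an operation for all $u\ge0$. The propagators of \eqref{model} are then operations. We use the $\ell^1$ norm on vectors and the trace norm on Hermitian matrices, so that operations are contractions. For $n=1$, $\cL_\psi=-\lambda$ and we recover \eqref{expo}.

The detector is \emph{local} if there are $R$, $r$, $C$ and $\alpha>0$ such that, for all $t$,
\begin{equation}\label{local}
\|\cL_\psi(t)-\cL_{\psi'}(t)\|\le C\,\|\psi-\psi'\|_t^{\alpha}\qquad\text{whenever }\|\psi\|_t,\|\psi'\|_t\le1 .
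\end{equation}
Here $\psi$ and $\psi'$ are freely evolving wave functions. The dependence on $\psi$ need not be quadratic, dark counts are allowed, and the explicit dependence on $t$ is unrestricted. In particular, the detector may consult a perfect clock.

The three intensities examined in Ref.~\cite{DS} are local. Those of W\l{}odarz and of Marchewka and Schuss are multiples of $|\psi(0,t)|^2$ and $|\partial_x\psi(0,t)|^2$. That of Jurman and Nikoli\'c, in the form used there, is $\delta t^{-1}\int_0^{\Delta L}dx\,|\psi_c(x,t)|^2$. Here $\psi_c(\cdot,t)=e^{-iH\delta t}\bar\psi(\cdot,t-\delta t)$ with $H=-\frac12\partial_x^2$, and $\bar\psi(x,t)$ equals $\psi(x,t)-\psi(-x,t)$ for $x<0$ and zero otherwise. Since $i\partial_t\bar\psi=H\bar\psi-\delta(x)\,\partial_x\psi(0,t)$, Duhamel's formula gives, for $x>0$,
\begin{equation}
\psi_c(x,t)=-i\int_0^{\delta t}\!ds\,\frac{e^{ix^2/2s}}{\sqrt{2\pi is}}\;\partial_x\psi(0,t-s).
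\end{equation}
Thus \eqref{local} holds with $\alpha=1$ in all three cases.

To state the results, let $f(u)=-\frac{d}{du}\tr e^{u\cL}\rho$ be the waiting-time density of a \emph{constant} generator $\cL$ and a normalized state $\rho$ of size $n$. Define
\begin{equation}\label{En}
E_n=\inf_{\cL,\rho}\int_0^1\!du\,\big(1-f(u)\big)_+ .
\end{equation}
We write $E_n^{\rm cl}$ or $E_n^{\rm qu}$ when the kind of memory matters.

\medskip\noindent\textbf{Theorem 1.} \emph{Fix $n$, the kind of memory, and $\gamma>0$.}

\emph{(a) There are $N$ and $M$ with the following property. For every local passive detector of size $n$, every $v>0$, and all sufficiently large $\sigma$, some train of $N$ packets with $\cK\subset\{1,\dots,M\}$ has $D\ge E_n-\gamma$.}

\emph{(b) Some local passive detector of size $n$ has $D\le E_n+\gamma$ on each train once $\sigma$ is large, and on every wave function for which $\QF$ is a probability density.}

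\medskip\noindent\textbf{Theorem 2.} \emph{Let $a_*\approx1.695$ be the solution of $e^a\ln a=a^2$. Then}
\begin{equation}\label{E1}
E_1=1+e^{-a_*}-\frac{1+\ln a_*}{a_*}=0.282\ldots
\end{equation}
\emph{For all $n\ge1$, with an absolute constant $C$,}
\begin{align}
\frac{1}{400\sqrt n}&\le E_n^{\rm cl}\le\frac1{\sqrt{2\pi n}},\label{Ecl}\\
\frac1{30\,n\ln(n+1)}&\le E_n^{\rm qu}\le\frac{C}{n\ln(n+1)}.\label{Equ}
\end{align}

The rest of this section proves Theorem 1, Eq.~\eqref{E1}, and the upper bound in \eqref{Ecl}.

\subsection{A counter}

Let $g_i(u)=Ne^{-Nu}(Nu)^{i-1}/(i-1)!$ be the density of the $i$th event of a Poisson process of rate $N$. Consider a counter that starts at a uniformly chosen value in $\{1,\dots,N\}$, counts down at rate $N$, and clicks on reaching zero. Its waiting-time density is $f_N=N^{-1}\sum_{i=1}^Ng_i$. Since $1-f_N(u)=\int_0^ug_N$, Stirling's inequality gives
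\begin{equation}\label{counter}
\int_0^1\!du\,(1-f_N)=\int_0^1\!du\,(1-u)\,g_N(u)=\frac{N^Ne^{-N}}{N!}\le\frac1{\sqrt{2\pi N}} .
\end{equation}
Taking $N=n$ proves the upper bound in \eqref{Ecl}.

\subsection{An unfavorable train}\label{ramsey}

To prove Theorem 1(a), we select packets that all act on the memory in nearly the same way. Choose $N$ with $(2\pi N)^{-1/2}\le\gamma/2$. Partition the compact set of operations into finitely many cells of diameter at most $\gamma/(4N^2)$. By Ramsey's theorem \cite{Ramsey} there is an $M$ such that, whenever each pair in $\{1,\dots,M\}$ is assigned a cell, some $N+1$ elements have all their pairs in the same cell. Neither $N$ nor $M$ depends on the detector.

Consider two trains of $N$ packets in which slot $k$ is occupied in both, or empty in both. Since the propagators are contractions, Duhamel's formula bounds their difference across $I_k$ by $\int_{I_k}dt\,\|\cL_\psi-\cL_{\psi'}\|$. By \eqref{slot} and \eqref{local}, this is $O(\tau_0e^{-\alpha c\sigma})=o(1)$. Up to $o(1)$, then, the propagator across $I_k$ is an operation $A_k$ if the slot is occupied and an operation $B_k$ if it is empty, whatever the rest of the train.

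Assign to the pair $k<l$ the cell containing
\[
\Phi_{kl}=B_{l-1}\cdots B_{k+1}A_k .
\]
Let $k_1<\dots<k_{N+1}$ have all their pairs in one cell, and take $\cK=\{k_1,\dots,k_N\}$ and $\Phi=\Phi_{k_1k_2}$. Let $t_i$ be the left endpoint of $I_{k_i}$, and write $\rho(t_1)=w\rho_*$ with $\rho_*$ normalized and $0\le w\le1$. Then
\[
\|\rho(t_{i+1})-w\Phi^i\rho_*\|\le \frac{i\gamma}{4N^2}+o(1),\qquad 0\le i\le N.
\]
The probability of a click in $[t_i,t_{i+1})$ is therefore at most $p_i+(2i-1)\gamma/(4N^2)+o(1)$, where $p_i=\tr\Phi^{i-1}\rho_*-\tr\Phi^i\rho_*\ge0$. By \eqref{flux}, the flux assigns $1/N+o(1)$ to that interval. Hence
\begin{equation}\label{Dlow}
D\ge\sum_{i=1}^N\Big(\frac1N-p_i\Big)_+-\frac\gamma4-o(1).
\end{equation}

Now $\cL=N(\Phi-\mathrm{id})$ is a generator, because $e^{u\cL}$ is a Poisson mixture of powers of $\Phi$. Its waiting-time density from $\rho_*$ is $f=\sum_{i\ge1}p_ig_i$, so
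\[
(1-f)_+\le(1-f_N)+\sum_{i=1}^N\Big(\frac1N-p_i\Big)_+g_i .
\]
Integrating and using \eqref{counter}, we find that the sum in \eqref{Dlow} is at least $E_n-(2\pi N)^{-1/2}$. This proves Theorem 1(a). Only the probabilities of whole slots were used, so the discrepancy is visible without resolving the shape of any peak.

The selection of packets can often be omitted. Suppose that $\cL_\psi$ is a constant plus a Hermitian form in the local values of $\psi$, bounded with respect to $\|\cdot\|_t$ and without explicit time dependence. This covers the three proposals above. For $t=k\tau_0+s\in I_k$, the packet $\phi_k$ depends on $k$ only through a constant phase and through $\sigma_t=\sigma[1+O(\sigma^{-1/2})]$. With the phases removed, the packets have local size $O(\sigma^{-1/2}e^{-cs^2/\sigma^2})$ and differ by $O(\sigma^{-1}e^{-cs^2/\sigma^2})$. Integration over $s$ shows that all the $A_k$ agree up to $O(\sigma^{-1/2})$. The same argument then gives
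\begin{equation}\label{even}
D\ge E_n-(2\pi N)^{-1/2}-o(1)
\end{equation}
on the evenly spaced train of Ref.~\cite{DS} itself.

\subsection{A nearly optimal detector}

For Theorem 1(b), choose $\cL$ and $\rho(0)$ within $\gamma/2$ of the infimum \eqref{En}, and set $\cL_\psi(t)=\QF(t)_+\,\cL$. This satisfies \eqref{local} with $\alpha=1$. With $U(\tau)=\int_0^\tau dt\,\QF(t)_+$, Eq.~\eqref{model} gives $\Pi(\tau)=\QF(\tau)_+f(U(\tau))$. Consequently
\[
D=\int_0^{U(\infty)}\!du\,\big(1-f(u)\big)_+\le E_n+\frac\gamma2+\big(U(\infty)-1\big)_+ .
\]
The last term vanishes when $\QF$ is a probability density, and it tends to zero on each train by \eqref{flux}. This completes the proof of Theorem 1.

\subsection{Exponential distributions}

For $n=1$ we have $f(u)=ae^{-au}$ with $a\ge0$. If $a\le1$, the integral in \eqref{En} equals $e^{-a}\ge1/e$. If $a\ge1$, the integrand is supported on $u\ge(\ln a)/a$, and the integral equals $1+e^{-a}-(1+\ln a)/a$. The derivative of this expression has the sign of $a^{-2}e^a\ln a-1$. The function $a^{-2}e^a\ln a$ increases from $0$ to $\infty$ on $a>1$, since its logarithmic derivative $(a-2+1/\ln a)/a$ is positive. The minimum is therefore at $a_*$, which proves \eqref{E1}.

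In this case $\Phi$ is a number and $p_i=(1-\Phi)\Phi^{i-1}$. The geometric sequence of peaks found in Ref.~\cite{DS} thus appears, on a suitable train, for every local intensity function.

\section{Classical memory}\label{classical}

We now prove the lower bound in \eqref{Ecl}. The obstruction is the edge of the uniform density at $u=1$. A Markov chain can make arbitrarily many jumps and revisit its states, so counting jumps does not limit the sharpness of this edge. We instead reweight the paths toward those ending near the edge, and show that on average they use each state in only a bounded number of short time windows. The argument adapts the martingale idea of Aldous and Shepp \cite{AS} and combines it with loop erasure \cite{Lawler}.

Let $X_t$ be a Markov chain with $n$ states and click time $T\in(0,\infty]$, and put $\varepsilon=\int_0^1(1-f)_+$. The law of $T$ differs from the uniform law by a positive and a negative part, each of mass $\varepsilon$. Hence
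\begin{equation}\label{test}
\Big|\EE\,g(T)-\int_0^1\!du\,g(u)\Big|\le\varepsilon\qquad\text{whenever }0\le g\le1 .
\end{equation}
Suppose, for a contradiction, that $\varepsilon\le1/(400\sqrt n)$. Put $\theta=25\sqrt n$, so that $\theta\varepsilon\le1/16$.

\subsection{Reweighting the paths}

Let $w(s)=\min(1,e^{\theta(s-1)})$, $W=w(T)$ and $Z=\EE W$. From \eqref{test}, $\theta\ge25$ and $0\le-W\ln W\le1/e$, we obtain
\begin{equation}\label{numbers}
0.937\le\theta Z\le\tfrac{17}{16},\qquad \theta\,\EE\sqrt W\le\tfrac{33}{16},\qquad \theta\,\EE[-W\ln W]\ge0.976,\qquad \theta\,\PP(T>1)\le\tfrac1{16}.
\end{equation}
Define $d\PP^*=W\,d\PP/Z$. With $\mathcal F_t$ the history up to time $t\in[0,1]$, consider the $\PP^*$-martingales
\[
Y_t=\EE^*[W^{-1/2}\,|\,\mathcal F_t],\qquad O_t=\PP^*(T>1\,|\,\mathcal F_t).
\]
For the chain started in state $i$, put
\[
a(i,t)=\EE_i\,w(t+T),\qquad b(i,t)=\EE_i\sqrt{w(t+T)},\qquad q(i,t)=\PP_i(t+T>1).
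\]
These functions are continuous and nondecreasing in $t$, and $a$ and $b$ are Lipschitz. For $t<T$, the Markov property gives $Y_t=(b/a)(X_t,t)$ and $O_t=(q/a)(X_t,t)$. For $t\ge T$, and also for $t=1$, we have $Y_t=W^{-1/2}$.

Set $Y_{0-}=\EE^*W^{-1/2}=\EE\sqrt W/Z$, so that revealing $X_0$ counts as a jump at time zero. Write $\Delta_t=\ln Y_t-\ln Y_{t-}$ and
\[
V=\sum_{0\le t\le1}\big(e^{\Delta_t}-1-\Delta_t\big).
\]
The martingale $Y$ is bounded, at least $1$, and Lipschitz between finitely many jumps. Thus $\ln Y_1-\ln Y_{0-}=\int_{[0,1]} dY_t/Y_{t-}-V$, and the integral has mean zero. Using \eqref{numbers},
\begin{equation}\label{V}
\ln Y_{0-}\le0.79,\qquad \EE^*V=\ln Y_{0-}-\frac{\EE[-W\ln W]}{2Z}\le0.79-0.459<\frac13 .
\end{equation}

Call $(i,t)$, with $t\in[0,1]$, \emph{good} if $q(i,t)\le a(i,t)/8$. Let $G$ be the event that $O_t\le1/8$ for all $t\in[0,1]$. On $G$ we have $T\le1$, and $(X_t,t)$ is good for every $t<T$. Doob's maximal inequality and \eqref{numbers} give
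\begin{equation}\label{G}
\PP^*(G)\ge1-8\,\PP(T>1)/Z\ge0.46 .
\end{equation}
If $(i,t)$ is good and $0\le s\le t$, splitting according to whether $t+T>1$ yields
\begin{equation}\label{decay}
a(i,t-s)\le\big(\tfrac18+\tfrac78e^{-\theta s}\big)\,a(i,t).
\end{equation}
The logarithm of the bracket is convex in $\theta s$, vanishes at $0$, and is below $-0.8$ at $\theta s=1$. Also $b(i,t)\le e^{\theta s/2}b(i,t-s)$. Therefore
\begin{equation}\label{drift}
\ln\frac ba(i,t)-\ln\frac ba(i,t-s)\le-0.3\,\theta s\qquad\text{if $(i,t)$ is good and }\theta s\le1 .
\end{equation}

\subsection{Erasing short loops}

Divide time into the windows $[(k-1)/\theta,k/\theta)$, $k\ge1$. Let $B$ be the number of pairs (state, window) that the path visits before $T$.

On $G$, define $0=s_0<s_1<\dots<s_m=T$ as follows. Given $s_{j-1}<T$, let $i=X_{s_{j-1}}$, and let $s_j$ be the supremum of the times in the same window at which $X=i$. No pair is used twice, so $m\le B$. Moreover $X_{s_j-}=i$, and $(i,s_j)$ is good by continuity. By \eqref{drift},
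\[
\ln Y_{s_j-}-\ln Y_{s_{j-1}}\le-0.3\,\theta\,(s_j-s_{j-1}).
\]
Since $\ln Y_T=\theta(1-T)/2$, summation gives
\[
\sum_{j=0}^m\Delta_{s_j}\ge\tfrac12\theta(1-T)-0.79+0.3\,\theta T\ge0.3\,\theta-0.79\ge6.7\sqrt n .
\]
Now $e^y-1-y\ge y_+^2/2$ for every real $y$. The Cauchy--Schwarz inequality then shows that
\begin{equation}\label{path}
\sqrt{2V(B+1)}\ge6.7\sqrt n\qquad\text{on }G .
\end{equation}

\subsection{Counting the visits}

Fix a state $i$, and consider only the windows that contain a time $t$ with $(i,t)$ good. For such a window $k$, let $t_k$ be the supremum of these times, so that $(i,t_k)$ is good. Let $t_*$ be the largest $t_k$. If $k'\le k-2$, then $t_k-t_{k'}\ge1/\theta$, and \eqref{decay} gives $a(i,t_{k'})\le0.447\,a(i,t_k)$. Summing separately over even and odd $k$,
\begin{equation}\label{geo}
\sum_k a(i,t_k)\le3.62\,a(i,t_*).
\end{equation}

Let $\zeta_k$ be the first time in window $k$ at which $X=i$, with $\zeta_k=\infty$ if there is none. Put $u_k=\PP(\zeta_k<\infty)$. On $G$, a finite $\zeta_k$ is at most $t_k$. The strong Markov property therefore gives
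\begin{equation}\label{visit}
\PP^*(G,\ \zeta_k<\infty)\le u_k\,a(i,t_k)/Z .
\end{equation}
To bound $u_k$, let $h(s)=e^{\theta(s-1)}$ for $s\le1$ and $h(s)=0$ otherwise. Let $g(s)$ be the supremum of $h(t_*+s-\zeta)$ over $\zeta$ in window $k$. Then $0\le g\le1$ and $\int_{\mathbb R}g=2/\theta$. Since $\EE_i\,h(t_*+T)=(a-q)(i,t_*)$, the strong Markov property and \eqref{test} give
\begin{equation}\label{uk}
\tfrac78\,u_k\,a(i,t_*)\le\EE\big[h(t_*+T-\zeta_k);\,\zeta_k<\infty\big]\le\EE\,g(T)\le\frac{33}{16\,\theta}.
\end{equation}
Combining \eqref{geo}--\eqref{uk} and summing over $i$, we obtain
\[
\EE^*[B;G]\le n\cdot3.62\cdot\frac87\cdot\frac{33}{16\cdot0.937}\le9.2\,n .
\]

Finally, integrate \eqref{path} over $G$, and apply \eqref{V}, \eqref{G} and the Cauchy--Schwarz inequality:
\[
3\sqrt n<0.46\cdot6.7\sqrt n\le\sqrt{\tfrac23\,(9.2\,n+1)}<2.7\sqrt n .
\]
This contradiction proves \eqref{Ecl}.

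\section{Quantum memory}\label{quantum}

It remains to prove \eqref{Equ}. The known accuracy of quantum clocks suggests an error of order $1/n$. The true error is smaller by a logarithm.

\subsection{The lower bound}

Let $\varepsilon>0$ be any upper bound on $\int_0^1(1-f)_+$. Put $\rho_u=e^{u\cL}\rho$ and $S(u)=\tr\rho_u$. Then $S(1)\le\varepsilon$, and $S(1-h)-S(1)\ge h-\varepsilon$ for $0\le h\le1$. Consider the matrices
\[
Q_s=e^{s\cL^\dagger}(\mathbb I)+\varepsilon\,\mathbb I .
\]
They decrease with $s$ and lie between $\varepsilon\,\mathbb I$ and $(1+\varepsilon)\mathbb I$. Take $h=5\varepsilon$. For $h\le s\le1$,
\[
\tr(\rho_{1-s}Q_s)\le S(1)+\varepsilon\le2\varepsilon,\qquad
\tr\big[\rho_{1-s}(Q_{s-h}-Q_s)\big]=S(1-h)-S(1)\ge4\varepsilon .
\]
So all eigenvalues of $Q_s^{-1/2}Q_{s-h}Q_s^{-1/2}$ are at least $1$, and the largest is at least $3$. It follows that $\det Q_{s-h}\ge3\det Q_s$. Telescoping these determinants, a device familiar from least-squares theory \cite{LW}, gives
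\begin{equation}
3^{\lfloor1/(5\varepsilon)\rfloor}\le(1+1/\varepsilon)^n .
\end{equation}
With $y=1/\varepsilon$, this implies $(y-5)/\ln(1+y)\le4.56\,n$. The left side increases for $y>5$. At $y=30\,n\ln(n+1)$ it exceeds $5n$, because there $y-5\ge22.7\,n\ln(n+1)$ and $1+y\le(n+1)^{4.5}$. This proves the lower bound in \eqref{Equ}.

\subsection{The upper bound}

We use the link between quantum memories and exponential sums \cite{Ell}. Let $s_0,\dots,s_J$ lie in the span of $n$ functions $e^{(-\mu+i\nu)u}$, with $\mu>0$ and $\nu$ real. This span is an $n$-dimensional subspace of $L^2(0,\infty)$, on which the left shifts $U_u$ form a contraction semigroup. Take $e^{u\cL}\rho=U_u\rho\,U_u^\dagger$ and $\rho\propto\sum_j|s_j\rangle\langle s_j|$. Since $\|U_us_j\|^2=\int_u^\infty|s_j|^2$, this gives
\begin{equation}\label{realize}
f(u)=\frac{\sum_j|s_j(u)|^2}{\sum_j\|s_j\|^2}.
\end{equation}

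An edge of width $\delta$ involves frequencies up to $1/\delta$. The idea is to keep only a fraction of order $1/\ln(1/\delta)$ of them, arranged in a comb. Such filtering creates echoes of the edge. We choose the filter so that almost all of the echoes come \emph{before} the edge, and we chirp the comb so that they are low and smooth. They can then be absorbed into the flat part of the density.

Write $z=u-1$, so that the target is the indicator function of $[-1,0]$ on the half-line $z\ge-1$. Let $J$ be a large integer, and set
\[
\delta=e^{-KJ},\qquad P=\delta^{1/10},\qquad \ell_j=e^j\delta,\qquad \Omega_j=e^{j/2}/\ell_j,\qquad \beta_j=j/J\qquad(1\le j\le J).
\]
The absolute constant $K$ is fixed in Step 2. Constants below are independent of $J$, $j$ and $l$. A quantity is \emph{negligible} if it is $O(\delta^r)$ for every $r$. Fix a smooth function $0\le\chi\le1$, equal to $1$ on $[-\frac12,\frac12]$ and supported in $[-1,1]$. Our Fourier convention is $g(z)=\int d\omega\,\hat g(\omega)e^{i\omega z}/2\pi$, and $\|\cdot\|$ is now the $L^2$ norm.

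\medskip\noindent\emph{Step 1: splitting the edge.} Let $\Theta$ be smooth, with $\Theta(y)=0$ for $y\le0$ and $\Theta(y)=\pi/2$ for $y\ge1$. For $z<0$, put $y=\ln(-z/\delta)$ and
\[
h_j(z)=\sin\Theta(y-j+1)\cos\Theta(y-j)\quad(1\le j\le J),\qquad h_0(z)=\sin\Theta(y-J).
\]
Extend these functions by zero to $z\ge0$. Their squares telescope to
\begin{equation}\label{partition}
\sum_{j=0}^Jh_j^2=\sin^2\Theta(y),
\end{equation}
which equals $1$ for $z\le-e\delta$ and $0$ for $z\ge-\delta$. For $j\ge1$, $h_j$ is one fixed smooth, compactly supported function of $z/\ell_j$. Define $k_j$ by $\hat k_j(\omega)=\hat h_j(\omega)\chi(\omega/\Omega_j)$. The functions $z\mapsto k_j(\ell_jz)$ form a bounded set in Schwartz space. Since $\Omega_j\ell_j=e^{j/2}$,
\begin{equation}\label{band}
\|k_j\|^2\le C\ell_j,\qquad\|k_j-h_j\|\le C\ell_j^{1/2}e^{-2j}.
\end{equation}

\medskip\noindent\emph{Step 2: the filters.} There are smooth $2\pi$-periodic functions $c_j(\vartheta)=\sum_lc_{jl}e^{il\vartheta}$, supported in $[-\beta_j,\beta_j]+2\pi\mathbb Z$, such that
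\begin{equation}\label{filter}
|c_{j0}-1|^2+\sum_{l<0}|c_{jl}|^2\le e^{-4j},\qquad\sup|c_j^{(r)}|\le C_r\,e^{K_0J}\quad(r\ge0),
\end{equation}
with an absolute constant $K_0$. They come from the classical construction of outer functions. Fix a smooth $b\ge0$, supported in $[-\frac12,\frac12]$, with integral $2\pi$. The function $F(\vartheta)=-2j+2J\,b(\vartheta/\beta_j)$ on $[-\pi,\pi]$ has mean zero. Let $\tilde F$ be its conjugate function. Then $e^{F+i\tilde F}$ is the boundary value of a function holomorphic in the unit disk and equal to $1$ at the center. It therefore has mean $1$ and no negative Fourier modes. Its modulus is $e^{-2j}$ for $|\vartheta|\ge\beta_j/2$.

Take $c_j=\chi(\vartheta/\beta_j)\,e^{F+i\tilde F}$. It differs from $e^{F+i\tilde F}$ by at most $e^{-2j}$, so Parseval's identity gives the first bound in \eqref{filter}. Each derivative of $F$, $\tilde F$ and $\chi(\vartheta/\beta_j)$ is bounded by a polynomial in $J$, which gives the second bound with $K_0=2\max b+1$.

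We now fix $K=10(2K_0+1)$. Then
\begin{equation}\label{sizes}
e^J\le P^{-1},\qquad\ell_j\le P^9,\qquad\sum_{j,l}|c_{jl}|^2\le CJe^{2K_0J}\le CP^{-1}.
\end{equation}

\medskip\noindent\emph{Step 3: the echoes.} For $j\ge1$, put $\kappa_j=P^2/\Omega_j$ and $\vartheta_j(\omega)=P\omega+\kappa_j\omega^2/2$. Define $g_j$ by
\begin{equation}
\hat g_j(\omega)=\hat k_j(\omega)\,c_j\big(\vartheta_j(\omega)\big).
\end{equation}
Thus $g_j=\sum_lc_{jl}k_{jl}$, where $\hat k_{jl}=\hat k_je^{il\vartheta_j}$ and $\|k_{jl}\|=\|k_j\|$. By \eqref{filter}, $|c_{jl}|\le C_re^{K_0J}|l|^{-r}$, so the terms with $|l|>P^{-1/2}$ have a negligible sum.

For $|l|\le P^{-1/2}$ and $|\omega|\le\Omega_j$, each of $\ell_j$, $|l\kappa_j\omega|$ and $|l\kappa_j|^{1/2}$ is at most $P^{3/2}$. Differentiating $\hat k_je^{il\kappa_j\omega^2/2}$ a total of $r$ times therefore gives
\[
\|(z+lP)^rk_{jl}\|\le C_rP^{3r/2}.
\]
Hence $k_{jl}$ has negligible norm outside the interval $|z+lP|<P/3$. These intervals are disjoint for different $l$. So $|g_j|^2$ equals $\sum_{|l|\le P^{-1/2}}|c_{jl}k_{jl}|^2$ up to a negligible error in $L^1$.

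By \eqref{band} and \eqref{filter}, the terms with $l\le0$ add up to $h_j^2$, with an $L^1$ error of at most $C\ell_je^{-2j}=C\delta e^{-j}$. Summing over $j$,
\begin{equation}\label{echo}
\Big\|\sum_{j=1}^J|g_j|^2-\sum_{j=1}^Jh_j^2-\Gamma\Big\|_{L^1}\le C\delta,\qquad\text{where}\quad
\Gamma=\sum_{j=1}^J\ \sum_{1\le l\le P^{-1/2}}|c_{jl}k_{jl}|^2 .
\end{equation}
The echo density $\Gamma$ has negligible mass in $z>-P/2$. It is also low and smooth. Indeed, for $l\ge1$ the Fresnel formula reads
\[
|k_{jl}(z)|^2=\frac1{2\pi l\kappa_j}\Big|\int\! d\xi\,k_j(\xi)\exp\Big[\frac{i(z+lP)\xi}{l\kappa_j}-\frac{i\xi^2}{2l\kappa_j}\Big]\Big|^2 .
\]
Since $\int d\xi\,|\xi|^r|k_j|\le C_r\ell_j^{r+1}$, its $r$th derivative is at most $C_r\ell_j(\ell_j/\kappa_j)^{r+1}$. Here $\ell_j/\kappa_j=e^{j/2}P^{-2}\le P^{-3}$. With \eqref{sizes} we obtain
\begin{equation}\label{smooth}
\sup|\Gamma^{(r)}|\le C_rP^{5-3r}\qquad(r\ge0).
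\end{equation}

\medskip\noindent\emph{Step 4: the flat part.} For large $J$, Eq.~\eqref{smooth} gives $\Gamma\le1/2$. The function $\chi(z/2)\,h_0\sqrt{1-\Gamma}$ is then supported in $[-2,0]$, and its $r$th derivative is at most $C_r\ell_J^{-r}$. Let $g_0$ be obtained from it by deleting the frequencies $|\omega|>\Omega_J$. The change has norm at most $C_re^{-rJ/2}$ for every $r$, and so is negligible. Since $h_0=1$ for $z\le-P/2$, the function $(1-h_0^2)\Gamma$ is negligible in $L^1$. Equations \eqref{partition} and \eqref{echo} now give
\begin{equation}\label{target}
\int_{-1}^\infty\! dz\,\Big|\sum_{j=0}^J|g_j(z)|^2-\mathbf 1_{[-1,0]}(z)\Big|\le C\delta .
\end{equation}
This remains true when each $g_j$ is replaced by $\tilde g_j=\chi(z/2)\,g_j$. That replacement changes nothing on $[-1,1]$ and only lowers the density beyond it.

\medskip\noindent\emph{Step 5: discrete frequencies.} Put $\mu=\ln(1/\delta)$, and expand $e^{\mu z}\tilde g_j(z)$ on $[-\pi,\pi]$ in a Fourier series $\sum_{\nu\in\mathbb Z}d_{j\nu}e^{i\nu z}$. For $z\ge-1$,
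\[
\sum_\nu d_{j\nu}\,e^{(-\mu+i\nu)z}=\sum_{m\ge0}e^{-2\pi\mu m}\,\tilde g_j(z-2\pi m).
\]
The terms with $m\ge1$ have total norm at most $C\delta^2$. Up to a constant factor, $d_{j\nu}$ is the value at $\nu$ of the convolution of $\hat g_j$ with the Fourier transform of $e^{\mu z}\chi(z/2)$. That transform is bounded by $C_r\delta^{-3}|\omega|^{-r}$, and $\int|\hat g_j|\le C/\delta$. So the $|d_{j\nu}|$ with $\nu$ farther than $P^{-1/2}$ from the support of $\hat g_j$ have a negligible sum. Dropping these terms leaves a finite exponential sum $s_j$ within $C\delta^2$ of $\tilde g_j$ in $L^2(-1,\infty)$. By \eqref{target}, the density \eqref{realize} is then within $C\delta$ of the uniform density in $L^1$.

It remains to count the frequencies. For $|\omega|\le\Omega_j$ we have $P/2\le\vartheta_j'\le2P$. For $j\ge1$, the support of $\hat g_j$ is therefore covered by at most $CP\Omega_j$ intervals of length $4\beta_j/P$. This length exceeds $P^{-1/2}$ when $J$ is large, so $s_j$ uses at most $C\beta_j\Omega_j$ frequencies. The sum $s_0$ uses at most $C\Omega_J=C\beta_J\Omega_J$. The total is at most
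\begin{equation}
C\sum_{j=1}^J\beta_j\Omega_j=\frac C{J\delta}\sum_{j=1}^Jje^{-j/2}\le\frac{C'}{J\delta}.
\end{equation}
Given a large $n$, take the largest $J$ with $C'e^{KJ}/J\le n$. Then $J\ge c\ln n$ and $\delta\le C/(nJ)$, so $E_n^{\rm qu}\le C/(n\ln n)$. The remaining values of $n$ are covered by $E_n\le1$. This completes the proof of Theorem 2.

\section{Discussion and outlook}\label{disc}

The results confirm one half of the diagnosis in Ref.~\cite{DS} and qualify the other. The choice of intensity function is indeed not the cause: every local choice misplaces more than $28\%$ of the probability on some Gaussian train. Giving up independence, however, does not remove the failure as long as the memory is finite. An accuracy $\varepsilon$ requires of order $\varepsilon^{-2}$ classical states, or of order $1/[\varepsilon\ln(1/\varepsilon)]$ quantum levels, and these numbers suffice.

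Locality cannot be dropped, since any density $\Pi$ can be written in the form \eqref{expo} with $\lambda(t)=\Pi(t)/(1-\int_0^t\Pi)$. The revised intensity of Juri\'c and Nikoli\'c \cite{JN2}, $v|\psi(0,t)|^2/\int_{-\infty}^0dx\,|\psi(x,t)|^2$, is of this kind for packets that do not spread. It depends on packets that are still far from the detector. Theorem 1 shows that no local modification could have achieved the same result. Models in which the detector acts back on the wave function, such as complex potentials \cite{Allcock} and absorbing boundary conditions \cite{Werner}, are not passive, and our bounds raise no objection to them.

The distance $D$ counts a missed particle as an error. If $p>0$ is the detection probability and $D_{\rm cond}$ is the distance for the conditional density $\Pi/p$, then $D\le(1-p)+D_{\rm cond}$. The lower bounds thus apply to the sum of loss and distortion, which quantifies the trade-off observed in Ref.~\cite{DS}. They do not exclude an inefficient passive detector whose conditional statistics are accurate.

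Two points are left open. We have not determined the sharp constants in \eqref{Ecl} and \eqref{Equ}. Also, for a general detector the number of slots $M$ is a Ramsey number, and we do not know how far it can be reduced. For the proposals of Refs.~\cite{W,MS,JN} and their stationary quadratic extensions with memory, Eq.~\eqref{even} shows that an evenly spaced train is already enough.

\end{document}
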